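\documentclass[10pt,draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\DeclareMathOperator{\E}{\mathbb{E}}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A short proof of the feedback capacity formula for the BIBO channel with no repeated ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sabag, Permuter and Kashyap determined the feedback capacity of the binary-input binary-output (BIBO) channel with no two adjacent ones at its input by solving a dynamic program with a continuous state space. This paper gives a short and elementary proof of their theorem. The output is parsed into the words $0$, $10$ and $11$, and a single parameter is chosen so that two divergences per unit time are equal. One estimate then yields both the converse, through Fano's inequality, and the direct part, through the coding theorem for memoryless channels. No Bellman equation, multi-letter capacity formula or stationary distribution is needed. The proof covers all channel parameters, both forms of the capacity expression, and the interval that contains the maximizer.
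\end{abstract}

\section{Introduction}\label{sec:intro}
Suppose that a binary symmetric channel (BSC) with crossover probability $\alpha\le 1/2$ is used with noiseless feedback, and that the encoder may never send two ones in a row. Sabag, Permuter and Kashyap \cite{SPK} showed that the capacity is
\begin{equation}\label{eq:bsc}
\max_{\sqrt{\alpha(1-\alpha)}\le p\le 1/2}\ \frac{H_2(p)+pH_2\left(\frac{\alpha(1-\alpha)}{p}\right)}{1+p}-H_2(\alpha),
\end{equation}
as a special case of their formula for an arbitrary binary-input binary-output (BIBO) channel. The constraint introduces memory, and yet \eqref{eq:bsc} looks like the capacity per unit time of a \emph{memoryless} channel whose symbols last $1+p$ time units on average. We identify this channel and use it to prove the general formula.

The proof in \cite{SPK} follows the dynamic programming approach of \cite{Yang,SPK_BEC}. A multi-letter capacity formula is rewritten as an average-reward problem on $[0,1]$. A value function with three pieces is then guessed and shown to be concave, and the Bellman equation is examined on five intervals. A separate calculation locates the maximizer. It is remarked in \cite{SPK}, without the calculation, that the $Q$-graph bounds of \cite{SPP} are also tight for this channel. Later work turned the $Q$-graph upper bound into a convex program \cite{SHP} and developed a duality bound that reduces to a finite Markov decision process \cite{HSAP}; see \cite{survey} for a survey. These general methods rest on coding theorems for finite-state channels, and they leave optimality conditions to be verified for each channel. We are not aware of a complete derivation of the BIBO formula other than the original one.

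The proof given here has two ingredients. The first is a \emph{parsing} of the output into the words $0$, $10$ and $11$. Within a word, the encoder has only three options: its first input, and the input that follows if the output is $1$, can be $01$, $10$ or $00$. The second is a \emph{balancing} argument. The intermediate value theorem provides a distribution on words from which the options $01$ and $10$ have the same divergence per unit time, $C$. The interval on which that theorem is applied settles everything else. Its left end shows that the option $00$ is no better, which gives the converse. Its right end shows that the encoder can produce this distribution without violating the constraint between words, which gives the direct part. The two ends also locate the maximizer.

Several of the tools are due to others. Bounding capacity by the divergence from a test distribution goes back to Tops{\o}e \cite{Topsoe}. Thangaraj \cite{Thangaraj} applied it to runlength-constrained channels without feedback, with test distributions chosen to satisfy optimality conditions. Its feedback version appears in \cite{HSAP}, in whose terms our test distribution lives on a $Q$-graph with two nodes, and the slack in that version is analyzed in \cite{Varshney}. Equality of divergences per unit time is the classical optimality condition for symbols of unequal cost \cite{JK}, and the use of strategies as channel inputs is Shannon's device \cite{Shannon58}. Finally, the encoder in our direct part is the optimal input distribution found in \cite{SPK}. The contribution of this paper is the reduction to a single word and the balancing argument. No result of these papers is assumed beyond the textbook facts listed in Section~\ref{sec:def}.

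Section~\ref{sec:def} defines the setting, and Section~\ref{sec:results} states the theorem and the balancing lemma. Section~\ref{sec:output} constructs the optimal output distribution, from which the theorem is derived in Section~\ref{sec:proof}. Section~\ref{sec:summary} concludes the paper, and the Appendix proves the balancing lemma.

\section{Notation and problem definition}\label{sec:def}
We write $y^n=(y_1,\dots,y_n)$ and $\bar x=1-x$. The symbol $\log$ refers to base $2$. Entropy and relative entropy are denoted by $H(\cdot)$ and $D(\cdot\|\cdot)$, and their binary versions by $H_2(x)$ and
\[
d(x\|u)=x\log\frac{x}{u}+\bar x\log\frac{\bar x}{\bar u}.
\]
A term that is multiplied by a zero probability is taken to be zero.

The channel is memoryless, with $\Pr[Y=1|X=0]=\alpha$ and $\Pr[Y=0|X=1]=\beta$. Since the output symbols can be renamed, we assume that $\alpha+\beta\le1$. It is convenient to put
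\[
a=\alpha,\qquad b=\bar\beta,\qquad w_z=a\bar z+bz\quad(0\le z\le1).
\]
Thus $a\le b$, and an input $x\in\{0,1\}$ produces the output $1$ with probability $w_x$.

\begin{definition}\label{def:code}
A \emph{strategy} of length $n$ is a sequence $f$ of maps $f_i:\{0,1\}^{i-1}\to\{0,1\}$, $1\le i\le n$, such that $f_i(y^{i-1})$ and $f_{i+1}(y^i)$ are never both $1$. The law of $Y^n$ under the inputs $X_i=f_i(Y^{i-1})$ is denoted by $P_f$. A \emph{code} of rate $R$ assigns a strategy to each of $\lceil2^{nR}\rceil$ equally likely values of a message $M$, and has a decoder that estimates $M$ from $Y^n$.
\end{definition}

The feedback capacity $C^{\mathrm{fb}}(\alpha,\beta)$ is the supremum of the rates at which there are codes whose error probability $P_e$ tends to $0$ as $n\to\infty$.

Besides the chain rule and the non-negativity of relative entropy, we use three textbook facts \cite{CT}. The first is Fano's inequality, $(1-P_e)nR\le 1+I(M;Y^n)$. The second is Shannon's coding theorem: on a memoryless channel $P_{Y|U}$ with finite alphabets, every rate below $I(U;Y)$ is achievable, for any law of $U$. The third is the identity
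\begin{equation}\label{eq:identity}
\sum_u P_U(u)\,D(P_{Y|U=u}\|T)=I(U;Y)+D(P_Y\|T),
\end{equation}
which holds for every distribution $T$ and follows by splitting the logarithm.

\section{Main Results}\label{sec:results}
The theorem to be proved is the main result of \cite{SPK} (Theorem III.1 in the arXiv version).

\begin{theorem}[BIBO capacity \cite{SPK}]\label{thm:main}
For $\alpha+\beta\le1$, let $z_L=\frac{\sqrt\alpha}{\sqrt\alpha+\sqrt{\bar\beta}}$, $z_U=\frac{\sqrt{\bar\alpha}}{\sqrt{\bar\alpha}+\sqrt\beta}$ and
\[
R_{\alpha,\beta}(z)=\frac{H_2(w_z)+w_zH_2\left(\frac{\alpha\bar\beta}{w_z}\right)-(\bar z+\bar\beta z)H_2(\alpha)-(z+\alpha\bar z)H_2(\beta)}{1+w_z}.
\]
Then
\begin{equation}\label{eq:cap}
C^{\mathrm{fb}}(\alpha,\beta)=\max_{z_L\le z\le z_U}R_{\alpha,\beta}(z).
\end{equation}
For $\alpha+\beta<1$, this value equals
\begin{equation}\label{eq:alt}
\log\frac{1-p}{p-\alpha\bar\beta}+\frac{\beta H_2(\alpha)-\bar\alpha H_2(\beta)}{1-\alpha-\beta},
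\end{equation}
where $p$ is the only root in $(\alpha\bar\beta,1)$ of
\begin{equation}\label{eq:root}
(1-\alpha\bar\beta)[H_2(\alpha)-H_2(\beta)]+(\bar\beta-\alpha)\left[2\log(1-p)-(1+\alpha\bar\beta)\log(p-\alpha\bar\beta)+\alpha\bar\beta\log(\alpha\bar\beta)\right]=0.
\end{equation}
\end{theorem}

The case $\alpha+\beta=1$, in which \eqref{eq:alt} is undefined, is trivial. The output is independent of the input, and $w_z=\alpha=\bar\beta$ gives $R_{\alpha,\beta}\equiv0$. (Here $z_L=z_U=1/2$, with $0/0$ read as $1/2$.) From now on we assume that $a<b$. The Z-channel ($a=0$) and the S-channel ($b=1$) are included throughout.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The only calculus that it requires is in the next lemma, which is proved in the Appendix.

\begin{lemma}[Balancing]\label{lem:balance}
There exist $p\in(a,b)$ and $C\in\mathbb R$ such that, with $q=ab/p$,
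\begin{gather}
d(w_x\|p)+w_x\,d(w_{\bar x}\|q)=(1+w_x)\,C\qquad\text{for }x=0,1,\label{eq:balance}\\
d(a\|q)\le d(b\|q),\label{eq:slack}\\
\sqrt{ab}\le p\le1-\sqrt{\bar a\bar b}.\label{eq:range}
\end{gather}
If $\alpha=\beta$, then also $p\le1/2$.
\end{lemma}

We fix these $p$, $q$ and $C$, and define $z^*\in(0,1)$ by $w_{z^*}=p$. Since $w_z$ is increasing, with $w_{z_L}=\sqrt{ab}$ and $w_{z_U}=1-\sqrt{\bar a\bar b}$, the bounds in \eqref{eq:range} say that
\begin{equation}\label{eq:zrange}
z_L\le z^*\le z_U.
\end{equation}

The proof also shows that part of the constraint can be dropped without any gain in rate.

\begin{corollary}[Relaxed constraint]\label{cor:relaxed}
The feedback capacity is unchanged if $X_{i+1}=0$ is required only when $X_i=Y_i=1$.
\end{corollary}

\section{The Optimal Output Distribution}\label{sec:output}
This section defines a distribution $T$ on output sequences. We show that every strategy has divergence at most $nC+O(1)$ from $T$, and that $T$ is a mixture of strategies for which this bound is tight.

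\subsection{Words}
Every binary sequence splits uniquely into the \emph{words} $0$, $10$ and $11$, possibly followed by a single $1$. Time $i$ is a \emph{start} if a new word begins at $i$. The indicator $S_i$ of this event is a function of $Y^{i-1}$, given by
\begin{equation}\label{eq:start}
S_1=1,\qquad S_{i+1}=1-S_iY_i.
\end{equation}
A strategy is \emph{alternating} if $X_i=1-X_{i-1}$ whenever $i$ is not a start.

Suppose that the input at a start is Bernoulli$(z)$, and that its complement is sent next if the output is $1$. The resulting word has the law
\[
V_z=(1-w_z,\ w_z-ab,\ ab)=\bar zV_0+zV_1\qquad\text{on }(0,\,10,\,11).
\]
Its mean length is $1+w_z$. The pair $(V_0,V_1)$ is the memoryless channel mentioned in Section~\ref{sec:intro}.

Let $T$ be the law of the first $n$ symbols of a sequence of independent words with law $V_{z^*}$. Equivalently, given the past, the $i$th symbol under $T$ is Bernoulli$(t_i)$, where $t_i=p$ if $i$ is a start and $t_i=q$ otherwise.

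\subsection{The divergence of a strategy}
\begin{lemma}\label{lem:div}
Let $K=\max_{x\in\{0,1\}}|d(w_x\|p)-C|$, which is finite. Every strategy $f$ of length $n$ satisfies $D(P_f\|T)\le nC+K$. If $f$ is alternating, then also $D(P_f\|T)\ge nC-K$.
\end{lemma}
\begin{proof}
Run the strategy $f$, and put $e_i=d(w_{X_i}\|t_i)-C$.\footnote{These terms are finite almost surely. The only case to check is $a=q=0$ with $i$ not a start. Then $Y_{i-1}=1$ forces $X_{i-1}=1$, so $X_i=0$ and $d(w_{X_i}\|t_i)=d(0\|0)=0$.} Then
\begin{equation}\label{eq:group}
D(P_f\|T)-nC\stackrel{\text{(i)}}=\E\sum_{i=1}^n e_i\stackrel{\text{(ii)}}=\sum_{i=1}^{n-1}\E\bigl[S_i(e_i+Y_ie_{i+1})\bigr]+\E[S_ne_n],
\end{equation}
where (i) is the chain rule and (ii) follows from $1-S_{i+1}=S_iY_i$. The last term lies in $[-K,K]$.

Now condition on a past $y^{i-1}$ for which $i<n$ is a start, and let $x=f_i(y^{i-1})$ and $x'=f_{i+1}(y^{i-1},1)$. The conditional mean of $e_i+Y_ie_{i+1}$ is
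\[
d(w_x\|p)+w_x\,d(w_{x'}\|q)-(1+w_x)\,C.
\]
If $x'=\bar x$, this is zero by \eqref{eq:balance}. The only other pair allowed by the constraint is $(x,x')=(0,0)$, and by \eqref{eq:slack} its value is at most that of $(0,1)$. Hence each term of the last sum in \eqref{eq:group} is at most zero, and it equals zero when $f$ is alternating.
\end{proof}

\subsection{Producing the distribution $T$}
\begin{lemma}\label{lem:mix}
There is a random alternating strategy $F$, drawn independently of the channel noise, under which $Y^n$ has the law $T$.
\end{lemma}
\begin{proof}
Write $z=z^*$, and consider one word that is produced by alternating inputs, the first of which is Bernoulli$(z)$. The word and the last input sent during it have the following joint law:
\[
\begin{array}{c|ccc}
 & \text{word }0 & \text{word }10 & \text{word }11\\ \hline
\text{last input }0 & \bar z\,\bar a & z\,b\,\bar a & z\,ab\\
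\text{last input }1 & z\,\bar b & \bar z\,a\,\bar b & \bar z\,ab
\end{array}
\]
Let $\pi(\omega)$ be the conditional probability that the last input is $0$, given the word $\omega$. We claim that $\pi(\omega)\ge z$. For $\omega=0$, this reads $\bar z^2\bar a\ge z^2\bar b$, which is the bound $z\le z_U$ in \eqref{eq:zrange}. For $\omega=10$, it reads $b\bar a\ge a\bar b$, which holds since $a<b$. Finally, $\pi(11)=z$; we take this as the definition when $ab=0$.

The following randomized encoder is therefore well defined. At time $1$, it sends a Bernoulli$(z)$ bit. At a time that is not a start, it sends the complement of its previous input. At a start that follows the word $\omega$, it sends $0$ if its previous input was $1$, and otherwise it sends a fresh Bernoulli$(z/\pi(\omega))$ bit.

Suppose that the input at some start is Bernoulli$(z)$ given all past outputs, as it is at time $1$. Then the table applies conditionally on these outputs. The next word $\omega$ thus has the law $V_z$, and given $\omega$ as well, the input at the next start is $1$ with probability $\pi(\omega)\cdot z/\pi(\omega)=z$. By induction, the words are independent with law $V_z$, so $Y^n$ has the law $T$.

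The encoder never sends a $1$ after a $1$. If all of its random bits are drawn in advance, they determine the required alternating strategy $F$.
\end{proof}

\begin{remark}
This encoder is the input distribution of \cite[Section IV]{SPK}. The numbers $\pi(11)$, $\pi(0)$ and $\pi(10)$ are called $z_2$, $z_3$ and $z_4$ there, and the induction step is an instance of the BCJR-invariance of \cite{SPP}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We first show that $C^{\mathrm{fb}}(\alpha,\beta)=C$, and then evaluate $C$.

\subsection{Converse}
Consider a code of rate $R$. By Fano's inequality, \eqref{eq:identity} and Lemma~\ref{lem:div}, in this order,
\[
(1-P_e)nR-1\le I(M;Y^n)\le\max_fD(P_f\|T)\le nC+K.
\]
If $P_e\to0$ as $n\to\infty$, it follows that $R\le C$.

\subsection{Achievability}
Let $F$ be as in Lemma~\ref{lem:mix}. Since $Y^n$ has the law $T$, identity \eqref{eq:identity} and Lemma~\ref{lem:div} give
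\[
I(F;Y^n)=\E\,D(P_F\|T)\ge nC-K.
\]
Divide time into blocks of $n+1$ channel uses. In each block, run a strategy of length $n$ on the outputs of that block, and then send a $0$ whose output is discarded. The extra $0$ makes every succession of strategies admissible. The blocks are thus uses of the memoryless channel $f\mapsto P_f$, whose alphabets are finite. Shannon's coding theorem gives $C^{\mathrm{fb}}(\alpha,\beta)\ge(nC-K)/(n+1)$, and we let $n\to\infty$.

\subsection{The two expressions for $C$}
By the chain rule, \eqref{eq:balance} states that
\begin{equation}\label{eq:word}
D(V_x\|V_{z^*})=(1+w_x)\,C\qquad\text{for }x=0,1.
\end{equation}
We also have $H(V_z)=H_2(w_z)+w_zH_2(ab/w_z)$, and in particular
\[
H(V_0)=H_2(\alpha)+aH_2(\beta),\qquad H(V_1)=H_2(\beta)+bH_2(\alpha).
\]
The numerator of $R_{\alpha,\beta}(z)$ is therefore $H(V_z)-\bar zH(V_0)-zH(V_1)$, the mutual information of the channel $(V_0,V_1)$ with a Bernoulli$(z)$ input. By \eqref{eq:identity} and \eqref{eq:word},
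\[
R_{\alpha,\beta}(z)=C-\frac{D(V_z\|V_{z^*})}{1+w_z}.
\]
The maximum of $R_{\alpha,\beta}$ over $[0,1]$ is thus $C$, and it is attained at $z^*$. In view of \eqref{eq:zrange}, this proves \eqref{eq:cap}. For $\alpha=\beta$, the last claim of Lemma~\ref{lem:balance} gives the smaller range in \eqref{eq:bsc}.

Written out, \eqref{eq:word} is the pair of equations
\begin{align*}
(1+a)C&=-H(V_0)-\bar a\log\bar p-a\bar b\log(p-ab)-ab\log(ab),\\
(1+b)C&=-H(V_1)-\bar b\log\bar p-b\bar a\log(p-ab)-ab\log(ab).
\end{align*}
Subtracting the first from the second gives
\[
(b-a)C=\bar bH_2(\alpha)-\bar aH_2(\beta)+(b-a)\log\frac{\bar p}{p-ab},
\]
so $C$ equals \eqref{eq:alt}. Subtracting $1+b$ times the first from $1+a$ times the second gives
\[
0=(1-ab)[H_2(\alpha)-H_2(\beta)]+(b-a)\left[2\log\bar p-(1+ab)\log(p-ab)+ab\log(ab)\right],
\]
which is \eqref{eq:root}. This expression is strictly decreasing in $p$ on $(ab,1)$, an interval that contains $(a,b)$, so the root is unique. \hfill$\blacksquare$

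\begin{proof}[Proof of Corollary \ref{cor:relaxed}]
The proof of Lemma~\ref{lem:div} uses the constraint only to exclude $X_i=Y_i=X_{i+1}=1$, so the converse still holds. Relaxing the constraint cannot reduce the capacity.
\end{proof}

\section{Summary and concluding remarks}\label{sec:summary}
The feedback capacity of the constrained BIBO channel is the capacity per unit time of a memoryless channel with two inputs and three outputs. Two inequalities account for this. The first, $d(a\|q)\le d(b\|q)$, says that nothing is lost by alternating within a word. The second, $z^*\le z_U$, says that nothing is lost to the constraint between words.

The direct part given here is an existence argument. The explicit posterior matching scheme of \cite{SPK} and the comparison with the capacity without feedback are separate results, which we have not revisited. It would be interesting to know which other constrained channels admit a parsing with these two properties.

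\appendix[Proof of Lemma \ref{lem:balance}]
We first locate the point at which $d(a\|\cdot)$ and $d(b\|\cdot)$ cross, and then use it to bracket $p$.

\textbf{The crossing point:}
Differentiation in $u$ shows that, for $a\le u\le b$,
\[
d(a\|u)\ln2=\int_a^u\frac{s-a}{1-s}\,\frac{\mathrm ds}{s},\qquad
d(b\|u)\ln2=\int_u^b\frac{b-t}{1-t}\,\frac{\mathrm dt}{t}.
\]
The first function increases strictly from $0$, and the second decreases strictly to $0$. They therefore take a common value $c$ at exactly one point $\mu\in(a,b)$, and
\begin{equation}\label{eq:order}
d(a\|u)\le c\le d(b\|u)\qquad\text{for }a\le u\le\mu.
\end{equation}

Let $g=\sqrt{ab}$. We claim that $g\le\mu$, which is clear if $a=0$. If $a>0$, take $u=g$ and substitute $s=ab/t$ in the first integral. This maps $t\in[g,b]$ onto $s\in[a,g]$, with
\[
\frac{\mathrm ds}{s}=-\frac{\mathrm dt}{t},\qquad s-a=\frac at\,(b-t)\le b-t,\qquad 1-s\ge1-t.
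\]
Hence $d(a\|g)\le d(b\|g)$, which proves the claim.\footnote{An equivalent inequality is obtained in \cite[Appendix A]{SPK} by differentiating with respect to $\alpha$.} Since $d(\bar x\|\bar u)=d(x\|u)$, the crossing point of the pair $\bar b<\bar a$ is $\bar\mu$. Applying the claim to that pair as well, we obtain
\begin{equation}\label{eq:mu}
\sqrt{ab}\le\mu\le1-\sqrt{\bar a\bar b}.
\end{equation}

\textbf{The choice of $p$:}
Define two continuous functions on $(a,b)$ by
\[
r_0(u)=\frac{d(a\|u)+a\,d(b\|ab/u)}{1+a},\qquad r_1(u)=\frac{d(b\|u)+b\,d(a\|ab/u)}{1+b}.
\]
Since $a\le ab/\mu\le\mu$, the inequalities in \eqref{eq:order} give $r_0(\mu)\ge c\ge r_1(\mu)$.

If $a>0$, then $r_0(g)$ and $r_1(g)$ are weighted averages of the same two numbers, $d(a\|g)\le d(b\|g)$. The first puts weight at least $1/2$ on the smaller number, and the second puts weight at least $1/2$ on the larger, so $r_0(g)\le r_1(g)$. If $a=0$, then $g=0$, and $r_0(u)=d(0\|u)$ is smaller than $r_1(u)=d(b\|u)/(1+b)$ for all small $u>0$.

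In both cases, the intermediate value theorem gives $p\in(a,b)$ with $g\le p\le\mu$ and $r_0(p)=r_1(p)$. Calling this common value $C$, we get \eqref{eq:balance}. Next, $q=ab/p$ satisfies $a\le q\le g\le\mu$, so \eqref{eq:order} gives \eqref{eq:slack}. The bounds \eqref{eq:range} follow from \eqref{eq:mu}. Finally, if $\alpha=\beta$, then $\mu=1/2$ by symmetry, and so $p\le1/2$. \hfill$\blacksquare$

\end{document}
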